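\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\defof}[1]{\textbf{#1}}
\def\C{\mathbb{C}}
\def\DD{\mathfrak{D}}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\ec{ec}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\mspan{span}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{cex}[thm]{Counterexample}

\title{Bridges and the Expected Codimension of a Positroid Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}
The expected codimension of a matroid is a number, computed from its rank function, that estimates the codimension of its variety in the Grassmannian. Ford proved that the estimate is exact for positroids. This paper gives a short, self-contained proof. Adding a generic multiple of one column of a matrix to a neighboring column either leaves a positroid unchanged or lowers both its expected and its actual codimension by one, and repeating this leads to the uniform matroid. Positivity enters through a single three-term Pl\"ucker relation, and no structure theory of positroids or their varieties is assumed.

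\tableofcontents

\section{Introduction}
A point of the Grassmannian $G(k,n)$ is the row span of a complex $k\times n$ matrix of rank $k$, and the linear dependences among the columns form a matroid on $[n]=\{1,\ldots,n\}$. The points with a given matroid $M$ make up a set $X^\circ(M)$, whose closure is the \defof{matroid variety} $X(M)$. Building on an informal count in \cite{fnr}, Ford \cite{ford} proposed the following estimate for its codimension.

\begin{defn}[{\cite[1.1]{ford}}]
\label{def:ec}
Let $M$ have rank $k$ on $[n]$. Put $c(S)=\#S-\rk S$ and $d(S)=k-\rk S$, and let $a$ be the function on subsets of $[n]$ determined by $c(T)=\sum_{S\subseteq T}a(S)$. The \defof{expected codimension} of $M$ is
\[\ec(M)=\sum_{T\subseteq[n]}a(T)d(T).\]
\end{defn}

The main theorem of that paper, \cite[4.7]{ford}, is that $\ec(M)=\codim X(M)$ for every positroid $M$. It also appears in the thesis \cite{thesis}. It was later applied to transversal positroids in \cite{marcott}, and the expected codimension of elementary split matroids was computed in \cite{lm}.

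Ford's proof, the only earlier one we know of, has three stages. The first studies which subsets can be left out of Definition \ref{def:ec}, using M\"obius functions of subposets, duality and connectivity. The second uses the structure of connected positroids to leave out everything but cyclic intervals. The third identifies the resulting sum with the length of an affine permutation, and quotes the theorem of Knutson, Lam and Speyer \cite[5.9]{kls} that this length is the codimension.

We will need none of these stages, because we never evaluate either number. We only watch how they change. Take Ford's ``square'' of eight points in the projective plane, whose collinear triples are $123$, $345$, $567$ and $178$. Adding a generic multiple of column 2 to column 3 slides point 3 along the line $123$. This destroys the collinearity $345$ and introduces one new parameter. Sliding 5 toward 4, then 7 toward 6, and then 3 toward 4 destroys the other three collinearities one at a time. So we reach general position in four steps, and the codimension is 4.

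In general one such move raises the ranks of a whole family $\DD$ of sets. We show in Propositions \ref{prop:dim} and \ref{prop:ec} that both codimensions still drop by exactly one, provided that $\DD$ is a cone in a suitable sense. Lemma \ref{lem:apex} verifies this condition for neighboring columns of a positroid, and Ford's theorem follows by induction as Theorem \ref{thm:main}.

The move itself is well known under the name of adding a \defof{bridge}. It is a standard way to build Postnikov's positroid cells \cite{postnikov} one dimension at a time \cite{abcgpt,lam,karpman}, and Proposition \ref{prop:dim} is a version of that fact, proved here from scratch. What we add is the effect of a bridge on $\ec$, and the observation that one property of $\DD$ controls both the combinatorics and the geometry.

We abbreviate $A\cup\{i\}$ to $Ai$ and $A\cup\{i,j\}$ to $Aij$. For a $k$-element set $S$, the Pl\"ucker coordinate $p_S$ is the minor on the columns in $S$, taken in increasing order. Varieties are complex and reduced, but may be reducible.

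\section{Matroid Varieties and Bridges}
\subsection{Matroids and Matroid Varieties}

Every matroid below comes from a point of $G(k,n)$, so all of our matroid terminology is shorthand for linear algebra. If $x\in G(k,n)$ has columns $v_1,\ldots,v_n$, its \defof{matroid} is given by the rank function $\rk_x S=\dim\mspan\{v_s:s\in S\}$. The \defof{closure} $\overline S$ consists of the elements whose columns lie in this span, and $S$ is a \defof{flat} if $\overline S=S$. A \defof{basis} of $S$ is a minimal subset of $S$ with the same closure.

Let $M$ be a matroid with rank function $\rk$. The set $X^\circ(M)=\{x:\rk_x=\rk\}$ is locally closed. Indeed, the condition $\rk_x\le\rk$ is closed, and
\begin{equation}
\label{eq:open}
X^\circ(M)\text{ is open in }\{x\in G(k,n):\rk_x\le\rk\},
\end{equation}
because lower bounds on ranks are open conditions.

\subsection{Bridges}

\begin{cons}
\label{cons:bridge}
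Fix distinct $i,j\in[n]$ and put $E=[n]-\{i,j\}$. For $t\in\C$, let $g_t$ be the automorphism of $G(k,n)$ that replaces the column $v_j$ by $v_j+tv_i$. Given $M$, define
\[\DD=\{A\subseteq E:\rk(Ai)>\rk(Aj)\}=\{A\subseteq E:j\in\overline A,\ i\notin\overline A\}.\]
Let $\delta(S)$ be 1 if $S=Aj$ for some $A\in\DD$ and 0 otherwise, and put $\rk'=\rk+\delta$. In other words,
\[\rk'(Aj)=\max\{\rk(Ai),\rk(Aj)\}\quad\text{for }A\subseteq E,\]
and $\rk'$ agrees with $\rk$ on all other sets.
\end{cons}

\begin{lem}
\label{lem:generic}
If $x\in X^\circ(M)$, then $\rk_{g_tx}\le\rk'$ for all $t$, with equality for all but finitely many $t$.
\end{lem}
\begin{proof}
Only the sets $Aj$ with $A\subseteq E$ can have their span changed by $g_t$. Work modulo the span of $A$. If $v_i$ and $v_j$ are both zero there, then so is $v_j+tv_i$ for every $t$. Otherwise $v_j+tv_i$ is zero for at most one $t$.
\end{proof}

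So $\rk'$ is the rank function of a matroid, which we call $M'$. Since $\rk'(Aj)\ge\rk'(Ai)$ for all $A\subseteq E$, repeating the construction changes nothing: $M''=M'$.

\begin{defn}
\label{def:apex}
An \defof{apex} of $\DD$ is a set $I\in\DD$ such that $A\cup I\in\DD$ for every $A\in\DD$.
\end{defn}

(The inclusions $A\subseteq A\cup I\supseteq I$ form a conical contraction of the poset $\DD$ in the sense of \cite{quillen}, though we won't use any homotopy theory.)

\begin{prop}
\label{prop:dim}
Suppose that $\DD$ has an apex and $X^\circ(M')$ is irreducible. Then $X^\circ(M)$ is irreducible, and $\codim X(M)=\codim X(M')+1$.
\end{prop}
\begin{proof}
Let $U=\{(x,t)\in X^\circ(M)\times\C:g_tx\in X^\circ(M')\}$. By Lemma \ref{lem:generic} and \eqref{eq:open}, $U$ is open in $X^\circ(M)\times\C$. It is dense, because it misses only finitely many points of each line $\{x\}\times\C$. Both conclusions will therefore follow if $U$ is isomorphic to an open subset of $X^\circ(M')$. To show this we recover $t$ from $g_tx$.

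Let $y\in X^\circ(M')$ have columns $w_1,\ldots,w_n$. For $A\in\DD$ we have $\rk'(Aij)=\rk'(Ai)=\rk' A+1$, so there is a unique scalar $\tau_A(y)$ with
\[w_j-\tau_A(y)w_i\in\mspan\{w_s:s\in A\}.\]
By Cramer's rule it is a regular function of $y$. If $I$ is an apex, uniqueness gives $\tau_A=\tau_{A\cup I}=\tau_I$, so all of these are the same function $\tau$.

Put $\varphi(y)=g_{-\tau(y)}y$. We claim that $\rk_{\varphi(y)}S\le\rk S$ for every $S$. If $S=Aj$ with $A\in\DD$, this holds by the choice of $\tau$. For any other $S$, Lemma \ref{lem:generic} applied to $M'$, together with $M''=M'$, gives $\rk_{\varphi(y)}S\le\rk' S=\rk S$. By \eqref{eq:open}, it follows that $W=\varphi^{-1}(X^\circ(M))$ is open in $X^\circ(M')$.

Finally, $\tau(g_tx)=t$ for $(x,t)\in U$, since $j\in\overline I$ in $M$. So $(x,t)\mapsto g_tx$ and $y\mapsto(\varphi(y),\tau(y))$ are inverse isomorphisms between $U$ and $W$.
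\end{proof}

\section{Bridges and the Expected Codimension}
We keep the notation of Construction \ref{cons:bridge}. As noted in \cite[Section 3]{ford}, solving for $a$ by inclusion-exclusion turns Definition \ref{def:ec} into
\begin{equation}
\label{eq:ec}
\ec(M)=\sum_{S\subseteq T\subseteq[n]}(-1)^{\#(T-S)}c(S)d(T).
\end{equation}

\begin{prop}
\label{prop:ec}
We have
\begin{equation}
\label{eq:euler}
\ec(M)-\ec(M')=\sum_{\substack{A,B\in\DD\\A\subseteq B}}(-1)^{\#(B-A)}.
\end{equation}
If $\DD$ has an apex, this sum is 1.
\end{prop}
\begin{proof}
The functions $c$ and $d$ for $M'$ are $c'=c-\delta$ and $d'=d-\delta$, so
\[c(S)d(T)-c'(S)d'(T)=c'(S)\delta(T)+\delta(S)d(T).\]
We sum each term on the right with the signs of \eqref{eq:ec}.

In the first term we may take $T=Bj$ with $B\in\DD$. In $M'$, the element $j$ lies outside the closure of $B$, and hence outside the closure of every $A\subseteq B$. So $c'(Aj)=c'(A)$, and the contributions of $S=A$ and $S=Aj$ cancel.

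In the second term we may take $S=Aj$ with $A\in\DD$. Then $T$ is $Bj$ or $Bij$, where $A\subseteq B\subseteq E$. Since $j\in\overline B$ in $M$, we have $d(Bj)-d(Bij)=\rk(Bi)-\rk B$, which is 1 if $B\in\DD$ and 0 otherwise. This proves \eqref{eq:euler}.

Now let $I$ be an apex. By the second description of $\DD$, any set lying between two members of $\DD$ is a member. If $A\in\DD$ misses some $e\in I$, then adding or removing $e$ is a sign-reversing involution on $\{B\in\DD:B\supseteq A\}$, because the new set lies between $A$ and $B\cup I$. So only the sets $A\supseteq I$ contribute to \eqref{eq:euler}, which becomes
\[\sum_{B\in\DD}\ \sum_{I\subseteq A\subseteq B}(-1)^{\#(B-A)}.\]
The inner sum is 1 for $B=I$ and 0 for every other $B$.
\end{proof}

\begin{exmp}
Let $M$ be the rank-2 matroid on $[4]$ in which columns 2, 3 and 4 are nonzero and parallel, and take $i=1$, $j=2$. Then $\DD=\{\{3\},\{4\},\{3,4\}\}$, and $\{3\}$ is an apex. Three ranks go up, but the sum in \eqref{eq:euler} is $3-2=1$. Both codimensions drop from 2 to 1.
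\end{exmp}

\begin{cex}
A nonempty $\DD$ need not have an apex. The Pappus matroid, which Ford uses to show that $\ec$ can differ from the codimension \cite[3.8]{ford}, has the three lines $123$, $157$ and $168$ through point 1. For $i=2$ and $j=1$ we get $\DD=\{\{5,7\},\{6,8\}\}$, so a single bridge lowers $\ec$ by 2.
\end{cex}

\section{Positroid Varieties}

\begin{defn}[\cite{postnikov}]
\label{def:positroid}
A \defof{positroid} is the matroid of a real $k\times n$ matrix of rank $k$ with $p_S\ge0$ for every $k$-element set $S$.
\end{defn}

Loops, coloops and disconnected matroids are all allowed. The irreducibility in the next statement is known \cite{kls}. We prove it along the way because the induction uses it.

\begin{thm}[{\cite[4.7]{ford}}]
\label{thm:main}
For every positroid $M$ of rank $k$ on $[n]$, the variety $X(M)$ is irreducible of codimension $\ec(M)$ in $G(k,n)$.
\end{thm}

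All that is missing is a supply of apexes. Place $1,\ldots,n$ in order around a circle. If $\#Z=k-2$, and $j,e,f,i$ are distinct elements outside $Z$ that occur in this order around the circle, in either direction, then the three-term Pl\"ucker relation reads
\begin{equation}
\label{eq:plucker}
p_{Zjf}\,p_{Zei}=p_{Zje}\,p_{Zfi}+p_{Zji}\,p_{Zef}.
\end{equation}
For a nonnegative matrix, nothing on the right can cancel. The same four-element obstruction lies behind \cite[4.8]{ford} and the non-crossing theorem of \cite{arw}.

\begin{lem}
\label{lem:apex}
Let $M$ be a positroid and let $|i-j|=1$. Then $M'$ is a positroid, and $\DD$ is either empty or has an apex.
\end{lem}
\begin{proof}
Fix a matrix for $M$ with nonnegative maximal minors. Since $i$ and $j$ are adjacent, $g_t$ replaces each minor $p_{Aj}$ with $A\subseteq E$ by $p_{Aj}+tp_{Ai}$, and it fixes the other minors. Taking a generic $t>0$ in Lemma \ref{lem:generic} shows that $M'$ is a positroid.

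Suppose that $\DD$ is not empty, so that $j\in\overline E$. Order $[n]$ by walking around the circle from $j$, in the direction that reaches $i$ last. Let $I$ be the shortest initial segment of $E$, possibly empty, with $j\in\overline I$. We will show that $I$ is an apex.

Given $A\in\DD$, choose a flat $H$ of rank $k-1$ that contains $A$ but not $i$. (Extend a basis of $A$, together with $i$, to a basis of $[n]$, remove $i$, and take the closure.) It is enough to show that $I\subseteq H$, since then the closures of $I$ and $A\cup I$ both contain $j$ and miss $i$.

Suppose not. Let $e$ be the first element of $I$ outside $H$, and let $J$ be the part of $I$ before $e$. Then $Jj\subseteq H$, and $j\notin\overline J$ by the minimality of $I$. So we can extend a basis of $J$, together with $j$, to a basis $Zj$ of $H$, where $\#Z=k-2$ and $J\subseteq\overline Z$. Because $j$ lies in $\overline A$ but not in $\overline Z$, there is some $f\in A-\overline Z$, and $Zf$ is another basis of $H$.

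Now $f\notin J$ because $f\notin\overline Z$, and $f\ne e$ because $f\in H$. So $j,e,f,i$ occur in this order. None of them is in $Z$, and \eqref{eq:plucker} applies. Its left side is zero, since $Zjf\subseteq H$. Each of the four minors on its right side is positive, since it is indexed by a basis of $H$ together with an element outside $H$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k$ and $n$, and induct on the nonnegative integer $\sum_{S\subseteq[n]}d(S)$.

Suppose that $\DD$ is nonempty for some ordered pair $(i,j)$ with $|i-j|=1$. By Lemma \ref{lem:apex}, $\DD$ has an apex and $M'$ is a positroid. Since $d'=d-\delta$, the theorem holds for $M'$ by induction. Propositions \ref{prop:dim} and \ref{prop:ec} then show that $X(M)$ is irreducible and that
\[\codim X(M)=\codim X(M')+1=\ec(M')+1=\ec(M).\]

Otherwise $\rk(Ai)=\rk(Aj)$ whenever $|i-j|=1$ and $i,j\notin A$. The rank function is then invariant under adjacent transpositions, and hence under all permutations of $[n]$, so every $k$-element set is a basis. Thus $X^\circ(M)$ is a nonempty open set, and $X(M)=G(k,n)$. Also $\ec(M)=0$, because every term of \eqref{eq:ec} vanishes: $c(S)=0$ if $\#S\le k$, and $d(T)=0$ if $\#T\ge k$.
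\end{proof}

\end{document}
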